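# Blow-analytic implies blow-Nash in dimension three and for one-dimensional singular loci

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fichou and Shiota proved that almost Blow-analytically equivalent Nash functions are almost Blow-Nash equivalent. They asked whether "almost" can be removed, that is, whether the induced homeomorphism can be kept. We prove that it can in dimension at most three, and in every dimension when the singular locus has dimension at most one. In all dimensions we also preserve Jacobians, and we prove an Artin approximation theorem for continuous blow-analytic solutions of Nash equations.

## 1. Results

Manifolds are real, of pure dimension and without boundary. *Nash* means analytic and semialgebraic. We work with germs along compact sets and shrink representatives without comment.

A *smooth sequence* is a finite composite $N_m\to\dots\to N_0=U$ of blow-ups with closed smooth centres $C_j\subset N_j$ of codimension at least 2. It is a *tower* if each $C_j$ has normal crossings with the exceptional divisor of $N_j\to U$. A continuous map is *blow-analytic* (*blow-Nash*) if it becomes analytic (Nash) after an analytic (Nash) smooth sequence.

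Let $f:(M,X)\to\mathbb R$ and $g:(M',Y)\to\mathbb R$ be Nash germs along compact semialgebraic subsets of Nash $n$-manifolds. A *roof* from $f$ to $g$ consists of towers $\pi,\sigma$ over neighbourhoods of $X,Y$, and an isomorphism $h$ between the germs of their sources along $\pi^{-1}X$ and $\sigma^{-1}Y$, such that $f\pi=g\sigma h$. A roof may be analytic or Nash. We call it

- *admissible* if the centres lie over $\operatorname{Sing}f$ and $\operatorname{Sing}g$;
- *topological* if $h$ induces a homeomorphism $(M,X)\to(M',Y)$;
- *crepant* if $h$ identifies the Jacobian ideals of $\pi$ and $\sigma$.

In the terminology of [FS], an admissible analytic roof is an *almost Blow-analytic equivalence*. It is a *Blow-analytic equivalence* if it is also topological. The Nash notions are defined likewise. Consider the condition
$$X=M\quad\text{or}\quad X\subset\operatorname{Sing}f.\tag{$*$}$$

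### Previous results

Fichou and Shiota [FS] proved, under $(*)$, that an admissible analytic roof can be replaced by an admissible Nash roof. They left the question for topological roofs open.

For germs with an isolated singular point the homeomorphism comes for free. For germs in two variables, Koike and Parusiński proved that blow-analytic and blow-Nash equivalence coincide [KP, §1.3]. I know of no other general cases.

Approximation of *analytic* solutions of Nash equations is due, in the global setting, to Coste, Ruiz and Shiota [CRS]. Versions with constraints appear in [FS, FQS].

### New results

**Theorem A.** *Given an analytic roof from $f$ to $g$, there is a Nash roof from $f$ to $g$ with the following properties.*

*(a) It is admissible if the given roof is admissible and $(*)$ holds.*

*(b) It is crepant if the given roof is crepant.*

*(c) It is topological if the given roof is topological and either $n\le3$, or the hypotheses of (a) hold and $\dim\operatorname{Sing}f\le1$.*

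*The same holds for right-left equivalence, where $\alpha f\pi=g\sigma h$ for an analytic, respectively Nash, diffeomorphism $\alpha$ of $\mathbb R$.*

Part (a) is the theorem of [FS]. Parts (b) and (c) are new. In particular, **under $(*)$, Blow-analytic equivalence implies Blow-Nash equivalence if $n\le3$ or $\dim\operatorname{Sing}f\le1$.**

In dimension three, the homeomorphism and its inverse need not be resolved by isomorphic towers.

**Theorem B.** *Let $n=3$. Suppose $f=g\phi$ for a homeomorphism $\phi:(M,X)\to(M',Y)$ with $\phi$ and $\phi^{-1}$ blow-analytic. Then $f=g\tilde\phi$ for a homeomorphism $\tilde\phi:(M,X)\to(M',Y)$ with $\tilde\phi$ and $\tilde\phi^{-1}$ blow-Nash. If $|\det d\phi|$ is bounded away from $0$ and $\infty$, the same can be required of $\tilde\phi$.*

For germs at a point, the last conclusion gives arc-analytic equivalence, which coincides with Fichou's equivalence via blow-Nash isomorphisms [Ca, §7].

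**Theorem C.** *Let $n$ be arbitrary. Let $\phi:(M,X)\to\mathbb R^q$ be blow-analytic and satisfy $\Phi(x,\phi(x))=0$, where $\Phi$ is Nash near the graph of $\phi|_X$. Then, on a fixed neighbourhood of $X$, $\phi$ is a uniform limit of blow-Nash solutions. If $X=\{x_0\}=\phi^{-1}(0)$, these solutions can be chosen to vanish exactly at $x_0$.*

Consequently, if two Nash map germs at a point are related by a blow-analytic homeomorphism, they are also related by a blow-Nash map of local degree $\pm1$.

The question of [FS] is not settled here when both $n\ge4$ and $\dim\operatorname{Sing}f\ge2$.

As in [FS], we approximate the two sides of a roof separately and then match them. The new point is to match a second function on the exceptional divisor at the same time. This function is finite on the exceptional curve downstairs, so connected fibres are forced to correspond.

## 2. Tools

We use Cartan's Theorems A and B freely. Thus coherent ideals have finitely many global generators near a compact set, ideal membership can be written as a global identity, and analytic functions extend from closed coherent analytic subsets. We also use that an analytic function has finitely many critical values on a compact set.

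Let $D=\bigcup D_i$ be a simple normal crossings (snc) divisor. An ideal is *monomial* if each stalk is generated by monomials in local equations of the $D_i$. The zero ideal is allowed.

**Principalization** [H, BM, W]. Let $\mathcal I$ be a coherent ideal and $D$ an snc divisor, called the boundary. Near a compact set there is a smooth sequence after which $\mathcal I$ is principal and monomial in the enlarged snc boundary. Components of the manifold on which $\mathcal I=0$ are left alone. Hypersurface centres are simply added to the boundary. The canonical procedure has the following properties.

- **(P1)** The centres lie over $V(\mathcal I)$ and have normal crossings with the current boundary.
- **(P2)** The sequence is an isomorphism over points outside $D$ where $\mathcal I$ is the ideal of a smooth hypersurface.
- **(P3)** If $\mathcal I$ defines a divisor, the multiplicity of the non-boundary part of its transform is locally constant along each centre.
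- **(P4)** If $\mathcal I$ is generated by Nash functions and $D$ is Nash, the sequence is Nash.

We also use embedded resolution in the following form.

- **(E)** Suppose that, outside a closed analytic set $A$, a coherent ideal is the ideal of a submanifold $C$. Then a smooth sequence with centres over $A$ makes the closure of $C$ a submanifold.

**Lemma 1.** *If $\phi$ is blow-analytic on $U$ and $\beta:T\to U$ is analytic, then $\phi\beta$ is blow-analytic near any compact set. In particular, $\phi$ is analytic on analytic arcs.*

*Proof.* Assume $T$ connected. It suffices to lift $\beta$ through one blow-up, with centre $C$, after a smooth sequence over $T$. If $\beta(T)\not\subset C$, principalize $\beta^*\mathcal I(C)$. Otherwise, take a nonzero section of the pulled-back normal bundle of $C$ and principalize the ideal of its coefficients. The section then determines a line subbundle, hence a lift. ∎

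**Lemma 2.** *Near a compact set, an analytic manifold $N$ with an snc divisor $D$ has a Nash structure in which each $\mathcal I(D_i)$ is generated by finitely many Nash functions.*

*Proof.* Double a compact neighbourhood with smooth boundary. By Nash's theorem the double is diffeomorphic to a Nash manifold. Analytic approximation of the inclusion gives a Nash structure near the compact set.

Each $D_i$ is the zero set of a transverse section $s_i$ of a line bundle $L_i$. By approximating its classifying map, we may take $L_i$ to be a Nash subbundle of a trivial bundle, with the induced connection $\nabla$. Choose close Nash sections $\tilde s_i$ and put $s^u=s+u(\tilde s-s)$ for $0\le u\le1$. By transversality,
$$(\xi,b)\longmapsto(\nabla_\xi s_i^u+b_is_i^u)_i$$
maps $TN\oplus\bigoplus_i\mathbb R$ onto $\bigoplus_i L_i$. The preimage of $s-\tilde s$ of least norm gives a small analytic time-dependent vector field. Along its trajectories, the covariant derivative of $s_i^u$ is $-b_is_i^u$. Its time-one map therefore carries $D_i$ to $\{\tilde s_i=0\}$. Pull back the Nash structure by this map. ∎

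## 3. Approximating identities

A tilde denotes a term of a sequence of Nash maps converging in $C^\infty$ to the corresponding analytic map, on a fixed neighbourhood of a prescribed compact set. Assertions about it hold for all sufficiently late terms.

The next statement is [FS, Proposition 3.1]. We include a proof along the usual lines of nested Artin approximation and [CRS].

**Proposition 3.** *Let $W^0,\dots,W^m$ be Nash manifolds, and let $u_j$ be an analytic vector-valued map on $W^0\times\dots\times W^j$. If the $u_j$ satisfy finitely many Nash equations, they have approximations $\tilde u_j$ which depend on the same variables and satisfy the same equations.*

*Proof.* Using tubular neighbourhoods, assume each $W^j$ is open in a Euclidean space, with coordinates $w^j$. By the Artin–Mazur description of Nash maps [BCR, 8.4.4], we may add unknowns and assume the equations are polynomial.

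Choose compact semialgebraic sets $Q^j\subset W^j$. Let $A_j$ be the ring of analytic germs along $Q^0\times\dots\times Q^j$, and put $A_{-1}=\mathbb R$. These rings are Noetherian [Fr] and excellent [Ma, Theorem 102]. The map
$$R=A_{m-1}[w^m]\longrightarrow A_m$$
induces isomorphisms of completed local rings at the maximal ideals of $A_m$. Hence it is regular. By Popescu's theorem [Po], $A_m$ is a filtered colimit of smooth $R$-algebras. So $u_m$ is the image of a solution $b$ in a smooth algebra $R[z]/(H)$, under a homomorphism $z\mapsto\zeta$.

This algebra, its smoothness and the solution $b$ are defined over $\mathbb R[c][w^m]$ for some finite tuple $c$ in $A_{m-1}$. Include the earlier coordinates and the earlier $u_j$ in $c$. By induction on $m$, approximate $c$ while keeping its polynomial relations, the coordinates, and the dependence conditions on the $u_j$.

Approximate $\zeta$ by a polynomial map and project it to the nearest point of $\{z:H(\tilde c,w^m,z)=0\}$. By smoothness, near the compact image of $(c,w^m,\zeta)$ these sets are locally cut out by a fixed subsystem of $H$ that is submersive in $z$. The projection is therefore locally a Nash function of $(c,w^m,z)$. We obtain Nash maps $\tilde\zeta\to\zeta$. Put $\tilde u_m=b(\tilde c,w^m,\tilde\zeta)$. ∎

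The following substitution device also comes from [FS, FQS].

**Lemma 4.** *Let $W=\prod W^j$ and $u=(u_j)$ be as above. Let $N$ be a Nash manifold, and let $\iota:N\to W$ and $v:N\to\mathbb R^l$ be analytic. Any finite system of Nash identities*
$$\Phi\bigl(a,\iota(a),u(\iota(a)),v(a)\bigr)=0$$
*is kept by suitable approximations $\tilde\iota,\tilde u,\tilde v$, with $\tilde u_j$ depending on the same variables as $u_j$.*

*Proof.* Replace each $W^j$ by a tubular neighbourhood, and add equations saying that the retractions fix $\iota$. Put $c=u\iota$ and write
$$u(w)=c(a)+A(w,a)(w-\iota(a)).$$
Apply Proposition 3 to this identity and to $\Phi(a,\iota,c,v)=0$, with $a$ as the last variable. The approximations $\hat\iota,\hat c,\hat v$ depend on $(w,a)$. By the implicit function theorem, $w=\hat\iota(w,a)$ has a Nash solution $w=\tilde\iota(a)$ converging to $\iota$. Substitute it. ∎

Since $N$ may be disconnected, Lemma 4 applies simultaneously to several manifolds mapping to $W$.

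**Lemma 5.** *Let $v$ be a tuple of functions on $N$ being approximated in Lemma 4. Suppose that at each point $a$ it generates the same ideal as a tuple $m_a$ of global analytic functions. By adding finitely many identities, we can arrange the following.*

*(i) On finitely many neighbourhoods $O_a$ covering the compact set, $(\tilde v)=(\tilde m_a)$.*

*(ii) If all $m_a$ are Nash, then $\tilde v=(1+\varepsilon)v$ for analytic matrices $\varepsilon\to0$.*

*Proof.* There are global identities $d_av=A_am_a$ and $d_am_a=B_av$ with $d_a(a)\ne0$. Keeping finitely many of them proves (i).

For (ii), keep the $m_a$ fixed. Then $d_a\tilde d_a\tilde v=\tilde A_aB_av$. Hence $\tilde v=T'v$, where
$$T'=\Bigl(\sum d_a\tilde d_a\Bigr)^{-1}\sum\tilde A_aB_a .$$
The matrices $T'$ converge to a matrix $T$ with $Tv=v$. Take $\varepsilon=T'-T$. ∎

In case (ii) we say that we *keep the ideal* $(v)$. For the Nash structure of Lemma 2, every monomial ideal can be kept. By appending fixed Nash generators to $v$, we can also keep the vanishing of a function on a union of components of $D$.

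## 4. Modifications

In this paper a *modification* is a proper surjective analytic map $\pi:N\to U$ of $n$-manifolds together with the following *presentation*:

- an embedding $\iota=(\pi,p_1,\dots,p_m):N\to U\times\mathbb P^{k_1}\times\dots\times\mathbb P^{k_m}$;
- analytic maps $G_j:U\times\mathbb P^{k_1}\times\dots\times\mathbb P^{k_{j-1}}\to\mathbb R^{k_j+1}$ such that $G_j\iota$ lies on the line $p_j$ and has nowhere dense zero set.

The ideals $(G_j\iota)$ are the *base ideals*. The union $B$ of their zero sets is the *base locus*. A smooth sequence has a natural presentation, in which $G_j$ extends generators of $\mathcal I(C_{j-1})$. Its base locus is its exceptional set.

We need three elementary facts.

**(M1)** *A fibre meeting $N\setminus B$ is a single point, at which $\pi$ is a local isomorphism.* Indeed, there the formulas $p_j=[G_j]$ recover $\iota$ recursively from $\pi$.

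**(M2)** *Every modification is dominated by a tower, which is Nash if the modification is Nash.* Principalize $G_1,G_2,\dots$ successively. The resulting map to $U\times\prod\mathbb P^{k_j}$ lands in $\iota(N)$ by density.

**(M3)** *If $\pi$ is Nash and $\pi(B)$ has codimension at least 2, its fibres are connected.* For a small ball $\Omega$, the set $\pi^{-1}(\Omega\setminus\pi(B))$ is connected and dense in $\pi^{-1}\Omega$. So each fibre is a decreasing intersection of compact connected sets.

**Lemma 6.** *Let $\pi$ be a modification of a Nash germ $(U,X)$, and give $N$ a Nash structure. By adding finitely many data and identities in Lemma 4, we can arrange the following.*

*(i) $\tilde\pi$ is a Nash modification over a fixed neighbourhood $U'$ of $X$.*

*(ii) If $\pi$ is a tower with its natural presentation, so is $\tilde\pi$.*

*(iii) Suppose the base ideals are principal and monomial in a divisor $D$ as in Lemma 2. Then $\tilde\pi$ and $\pi$ have the same base ideals and the same Jacobian ideal, and the latter is monomial.*

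*Proof.* (i) Keep the identities $G_j\iota\in p_j$. Take a compact semialgebraic neighbourhood $K_1$ of $\pi^{-1}X$, and choose $U'$ with $\pi^{-1}(\overline{U'})\subset\operatorname{int}K_1$. Then $\tilde\iota$ is an embedding near $K_1$, and no $\tilde G_j\tilde\iota$ vanishes on an open set. The map $K_1\cap\tilde\pi^{-1}U'\to U'$ is proper. Its degree modulo 2 is one by homotopy invariance, so it is onto.

(ii) Give each intermediate manifold $N_j$ a Nash structure. Include its embedding $\iota_j$ in the data, using the same $G_1,\dots,G_j$ and completing $\iota_j$ by constants. By (i), its approximating image $\tilde N_j$ over $U'$ is the closure of the graph defined recursively by $\tilde G_1,\dots,\tilde G_j$. Thus $\tilde N_{j+1}$ is the closure of the graph of $[\tilde G_{j+1}]$ on $\tilde N_j$.

At each point of $N_j$ there are local coordinates in which the ideals $(G_i\iota_j)$, $i\le j$, are generated by monomials, and $(G_{j+1}\iota_j)$ is the unit ideal or is generated by coordinates. By Cartan's Theorem A, these coordinates can be chosen to be global functions. Lemma 5(i) preserves these descriptions.

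Hence $\tilde G_{j+1}$ generates the ideal of a Nash submanifold of the same codimension, having normal crossings with the exceptional divisor. The manifold $\tilde N_{j+1}$ is its blow-up.

(iii) Keep the base ideals. Locally choose affine charts $p_j=[1:y_j]$, so that $G_j\iota=e_j(1,y_j)$ with $e_j$ a monomial times a unit. Differentiating expresses $e_j\,dy_j$ linearly in $d\pi$ and the $dy_i$ with $i<j$.

Choose $n$ components $z$ of $\iota$ as local coordinates, and put $e=\prod e_j$. We obtain $e\,dz=Q\,d\pi$ with $Q$ analytic. The same computation applies to the approximations, so
$$e^n=\det Q\cdot\operatorname{Jac}\pi,\qquad \tilde e^{\,n}=\det\tilde Q\cdot\operatorname{Jac}\tilde\pi ,$$
with convergence of each factor. Since $\tilde e/e$ is a unit, all four factors are monomials times units. Along each $D_i$, the order of an approximating factor is at most that of its limit. The sums of the orders agree, so the individual orders agree. ∎

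## 5. Preparation and rigidity

We treat Theorems A and B together. The *topological case* means the situation of Theorem A(c) or Theorem B. In that case $\phi$ denotes the given homeomorphism.

### Step 0: a common source

We construct a tower $\pi:N\to U$ and a modification $\sigma:N\to V$ with
$$K:=\pi^{-1}X=\sigma^{-1}Y,\qquad F:=f\pi=g\sigma ,$$
whose base ideals are principal and monomial in one snc divisor $D$. Write $E$ for the exceptional divisor of $\pi$. We retain this notation after further blow-ups of $N$.

*For Theorem A*, identify the two sources by $h$, and let $E'$ be the exceptional divisor of $\sigma$. If the roof is topological, then $E=E'$, since both are the union of the fibres with more than one point.

Otherwise, principalize $\mathcal I(E')$ with boundary $E$. Each centre has normal crossings with the boundary. By (P3), it is locally contained in every non-boundary component of the transform of $E'$ that it meets. So it also has normal crossings with the exceptional divisor of $\sigma$, and both maps remain towers.

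*For Theorem B*, use (M2) to choose towers $\pi:N\to U$ and $\lambda:L\to V$ with $\sigma:=\phi\pi$ and $\phi^{-1}\lambda$ analytic. Principalize successively the pull-backs of the centres of $\lambda$. Then $\sigma=\lambda\ell$ with $\ell:N\to L$ analytic.

Let $(\pi,p)$, $G_j$ present $\pi$. Since $\pi=(\phi^{-1}\lambda)\ell$, the map $(\ell,p)$ is an embedding. We present $\sigma$ by the presentation of $\lambda$, followed by analytic extensions of the maps
$$(l,p)\longmapsto G_j(\phi^{-1}\lambda(l),p).$$
This remains valid after any extension of the tower $\pi$. The base locus of $\sigma$ is a divisor whose image under $\pi$ has dimension at most one. Since $n=3$, it lies in $E$.

### Step 1: the sets $X$ and $Y$

As in [FS], choose zero sets of Nash functions
$$U=X_0\supset X_1\supset\dots\supset X_r=\varnothing$$
such that $X\cap(X_i\setminus X_{i+1})$ is open and closed in $X_i\setminus X_{i+1}$. One obtains $X_{i+1}$ by intersecting $X_i$ with the Zariski closure of the boundary of $X\cap X_i$ in $X_i$. If $X\subset\operatorname{Sing}f$ and $X\neq M$, start instead with $X_1=\operatorname{Sing}f$.

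Choose sets $Y_i$ likewise. Principalize the pull-back of one Nash equation for each $X_i$ and each $Y_i$.

### Step 2: the function $F$

Let $\Lambda$ be the finite set of critical values of $F$ on the strata of $D$, including the open stratum. Put $\rho(u)=\prod_{c\in\Lambda}(u-c)$, and principalize $(\rho(F))$. Then:

**(F)** *The ideal $(\rho(F))$ is monomial. Wherever $F\notin\Lambda$, the function $F$ is a submersion on the stratum of $D$.*

Under the hypotheses of A(a), we have $\pi^{-1}\operatorname{Sing}f=\operatorname{Sing}F=\sigma^{-1}\operatorname{Sing}g$. Thus $Y$ is open or is contained in $\operatorname{Sing}g$. By (P1) and (P2), all centres used so far lie in $\operatorname{Sing}F$. So admissibility is preserved.

Crepancy is also preserved, since further blow-ups multiply both Jacobians by the same factor.

### Step 3: a second function

This step is performed only in the topological case. Otherwise set $E^0=\varnothing$ and omit all conditions involving $t$ or $\tau$ below.

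The set $Z=\pi(E)$ has dimension at most one. Indeed, either $\dim Z\le n-2\le1$ or $Z\subset\operatorname{Sing}f$.

It is the union of the images of those connected components of centres that are not contained in an earlier exceptional divisor. Each such component maps properly to $U$ and is embedded off a proper analytic subset. So $Z$ is a *curve*, by which we mean a closed set that is locally a finite union of points and injective analytic arcs. Curves are coherent analytic sets. By Lemma 1, $\phi$ maps curves to curves.

Put
$$Z^0=Z\cap f^{-1}\Lambda,\qquad Z^1=\overline{Z\setminus Z^0}.$$
Let $E^0$ be the union of the components of $E$ on which $F$ is constant, and $E^1$ the union of the others. By (F), $\pi(E^i)\subset Z^i$, and $f$ is nonconstant on every branch of $Z^1$.

**Claim.** *There are analytic functions $t$ on $U$ and $t'$ on $V$ such that $t=t'\phi$ on $Z^0$ and $t$ is nonconstant on every branch of $Z^0$.*

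Choose a polynomial $t_0$ that is nonconstant on every branch and vanishes at the finitely many points corresponding to singular points of $\phi(Z^0)$. By Lemma 1, $t_0\phi^{-1}$ is analytic on the normalization of $\phi(Z^0)$. A high power of it lies in the conductor at every singular point. That power is therefore analytic on $\phi(Z^0)$, and extends to a function $t'$ on $V$. Let $t$ be the same power of $t_0$. This proves the claim.

Put $\tau=t\pi$. Let $\Lambda'$ be the finite set of critical values of $\tau$ on the strata of $D$ contained in $E^0$, and put $\kappa(u)=\prod_{c\in\Lambda'}(u-c)$. Finally, principalize the pull-back of the ideal of the finite set
$$S=Z^0\cap t^{-1}\Lambda' .$$
This leaves $Z$ unchanged and preserves (F) and admissibility. The new components belong to $E^0$. Write $J=\mathcal I(E^0)$.

**Lemma 7.** *The ideal $(\kappa(\tau))+J$ is monomial. There are analytic vector fields $\xi,\eta$ near $K$, tangent to every $D_i$, such that*
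$$\xi\tau\equiv\kappa(\tau),\qquad \eta\tau\equiv0\pmod J,\qquad \eta F=\rho(F).$$

*Proof.* These are linear equations in coherent sheaves. By Cartan's Theorem B, it suffices to solve them near each point $a$. Use coordinates adapted to $D$. If $F$ is locally constant, take $\eta=0$. Otherwise, by (F), whenever $F$ is constant on a component $\{x_i=0\}$,
$$x_i\partial_iF=\text{unit}\cdot\rho(F).\tag{1}$$

*Case 1: $a\notin E^0$.* Take $\xi=0$. The field $\eta$ exists by (F) and (1).

*Case 2: $a\in E^0$ and $\tau(a)\notin\Lambda'$.* Here $\tau$ is a submersion on the stratum. So it can be used as a coordinate together with the equations of $D$. Take $\xi=\kappa(\tau)\partial_\tau$. For $\eta$, take a suitable multiple of $x_i\partial_i$, where $\{x_i=0\}\subset E^0$.

In these two cases $(\kappa(\tau))+J$ is the unit ideal.

*Case 3: $a\in E^0$ and $\tau(a)\in\Lambda'$.* Then $z=\pi(a)\in S$. The ideal $\pi^*\mathfrak m_z$ is generated by a monomial involving exactly $x_1,\dots,x_k$, say, with $k\ge1$. We may write $E^0=\{x_1\cdots x_l=0\}$ with $l\ge k$.

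If $l=k$, then $\tau-\tau(a)\in J$. Take $\xi=0$ and let $\eta$ be a suitable multiple of $x_1\partial_1$.

Suppose $l>k$. The ideal $\mathcal I(Z^0)_z+(t-t(z))$ contains a power of $\mathfrak m_z$. For $k<i\le l$, the hypersurface $H_i=\{x_i=0\}$ maps into $Z^0$. So the restriction of $\tau-\tau(a)$ to $H_i$ divides a monomial in $x_1,\dots,x_k$. It therefore equals $x^{b(i)}w_i$, where $w_i$ is a unit and $x^{b(i)}$ involves exactly $x_1,\dots,x_k$.

Comparing on $H_i\cap H_{i'}$ shows that all $b(i)$ equal one exponent $b$, and that the $w_i$ agree on intersections. By inclusion–exclusion they extend to a single unit $w$. Absorbing $|w|$ into $x_1$ gives
$$\tau-\tau(a)\equiv\pm x^b\pmod J .$$
Take for $\xi$ a suitable multiple of $x_1\partial_1$, and for $\eta$ a suitable multiple of $x_l\partial_l$. The latter field kills $x^b$, preserves $J$, and satisfies (1). ∎

The next lemma extends the rigidity of normal crossing functions used in [FS] to the pair $(F,\tau|_{E^0})$.

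**Lemma 8.** *Let $F_\nu\to F$ and $\tau_\nu\to\tau$ be analytic. Suppose that*
$$\rho(F_\nu)=(1+\varepsilon_\nu)\rho(F)\ \text{ on }N,\qquad \kappa(\tau_\nu)=(1+\varepsilon'_\nu)\kappa(\tau)\ \text{ on }E^0,$$
*for analytic functions $\varepsilon_\nu,\varepsilon'_\nu\to0$ on $N$. Then there are analytic open embeddings $\theta_\nu\to\mathrm{id}$ near $K$, preserving each $D_i$, such that*
$$F\theta_\nu=F_\nu,\qquad \tau\theta_\nu=\tau_\nu\ \text{ on }E^0 .$$

*Proof.* Let $\mu$ be a polynomial with simple roots. The flow of $\mu(u)\partial_u$ has the form
$$\mathrm{Fl}^s_\mu(u)=u+\mu(u)R(u,s),\qquad R(u,0)=0,\quad\partial_sR(u,0)=1 .$$
Let $H,H'$ be sequences of analytic functions with a common limit. Suppose $\mu(H')=(1+\varepsilon)\mu(H)$ on a set $A$, with $\varepsilon\to0$. Write $\mu(H')-\mu(H)=(H'-H)q$ using the divided difference $q$. On $A$ we then have
$$H'-H=\delta\,\mu(H),\qquad \delta=\frac{\varepsilon q+(H'-H)\mu(H)}{q^2+\mu(H)^2}.$$
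The denominator is bounded away from zero because the roots are simple. So $\delta$ is analytic and tends to 0. Solving $R(H,s)=\delta$ gives analytic functions $s\to0$ with $H'=\mathrm{Fl}^s_\mu(H)$ on $A$.

Apply this to $\kappa,\tau,\tau_\nu$ on $E^0$, and put $\theta'(a)=\exp(s(a)\xi)(a)$. By Lemma 7, $\tau\theta'=\tau_\nu$ on $E^0$. Since $\xi$ preserves the ideal $(\rho(F))$, the function $\rho(F\theta')$ is $\rho(F)$ times a unit tending to 1.

Now apply the same observation to $\rho,F\theta',F_\nu$ on $N$, obtaining functions $s'$. Put
$$\theta_\nu(a)=\exp(s'(a)\eta)(\theta'(a)).$$
Then $F\theta_\nu=F_\nu$. The identity for $\tau$ survives, because the flow of $\eta$ preserves $E^0$ and $\tau|_{E^0}$. ∎

## 6. Proof of Theorems A and B

### Approximating the two sides

Give $(N,D)$ the Nash structure of Lemma 2. Apply Lemmas 4–6 to the presentation of $\pi$. In the topological case, include $t$ and generators $z^i$ of $\mathcal I(Z^i)$, $i=0,1$, among the functions on $U$ to be approximated. The function $f$ and the equations of the $X_i$ stay fixed. Keep:

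1. the base ideals and the ideals of the pulled-back equations of the $X_i$;
2. the ideal $(\rho(f\pi))$;
3. in the topological case, the ideal $(\kappa(t\pi))+J$ and the vanishing of $z^i\pi$ on $E^i$;
4. in case A(a), the vanishing on the exceptional divisor of a pulled-back Nash equation of $\operatorname{Sing}f$.

We obtain a Nash tower $\tilde\pi$. In the topological case we also obtain a Nash function $\tilde t$ and Nash sets $\tilde Z^i=\{\tilde z^i=0\}\supset\tilde\pi(E^i)$.

Independently, do the same for $\sigma,g,t',Y_i,\phi(Z^i)$. We obtain a Nash modification $\tilde\sigma$, which is a tower in Theorem A, together with $\tilde t'$ and sets $\tilde Z'^{\,i}\supset\tilde\sigma(E^i)$.

### Matching them

By Lemma 5(ii), Lemma 8 applies to both pairs
$$(f\tilde\pi,\ \tilde t\tilde\pi)\qquad\text{and}\qquad(g\tilde\sigma,\ \tilde t'\tilde\sigma+\tau-t'\sigma).$$
Note that $\tau-t'\sigma$ vanishes on $E^0$. Let $\theta_L,\theta_R$ be the resulting embeddings. Then $\chi=\theta_R^{-1}\theta_L$ satisfies
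$$g\tilde\sigma\chi=f\tilde\pi,\qquad \tilde t'\tilde\sigma\chi-\tilde t\tilde\pi\in J,\qquad \chi^*\mathcal I(D_i)=\mathcal I(D_i).\tag{2}$$

For each fixed term of our sequences, (2) is a finite system of Nash equations in $\chi$ and auxiliary coefficients. By Proposition 3 it has Nash solutions arbitrarily close to $\chi$. We thus obtain Nash open embeddings $\tilde h\to\mathrm{id}$ satisfying (2).

### The compact sets

Fix a compact semialgebraic neighbourhood of $K$. Its intersections with the strata of $D$ have finitely many connected components $T$.

By item 1, $\pi$ and $\tilde\pi$ map each $T$ into the same set $X_i\setminus X_{i+1}$. Each of $\pi(T)$ and $\tilde\pi(T)$ is therefore either contained in $X$ or disjoint from it. Convergence at one point of $T$ shows that the same alternative holds for both. Hence $\tilde\pi^{-1}X=K$.

The same argument gives $\tilde\sigma^{-1}Y=K=(\tilde\sigma\tilde h)^{-1}Y$. Since the image of $\tilde h$ contains $K$, we get $\tilde h(K)=K$.

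In Theorem A, $(\tilde\pi,\tilde\sigma,\tilde h)$ is therefore a Nash roof. Item 4 gives (a). Lemma 6(iii) and the last condition in (2) give (b).

### The homeomorphism

Assume we are in the topological case. The map $(z^0,t)$ has finite multiplicity at every point of $Z^0$, and $(z^1,f)$ has finite multiplicity at every point of $Z^1$.

By Nakayama's lemma, a map $\psi$ has multiplicity at most $k$ at $x$ exactly when
$$\dim\mathcal O_x/\bigl((\psi-\psi(x))+\mathfrak m_x^{k+1}\bigr)\le k .$$
This is an open condition on the $k$-jet. By compactness, and by the same argument on the other side, the four functions
$$\tilde t|_{\tilde Z^0},\qquad f|_{\tilde Z^1},\qquad \tilde t'|_{\tilde Z'^{\,0}},\qquad g|_{\tilde Z'^{\,1}}$$
have finite fibres in fixed neighbourhoods of $X$ and $Y$.

In particular, these four sets have dimension at most one. So in Theorem B the fibres of $\tilde\sigma$ are connected by (M3). Fibres of towers are always connected.

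Let $x$ be near $X$, and suppose $\tilde\pi^{-1}(x)$ is not a single point. By (M1), this fibre lies in $E=E^0\cup E^1$. By (2),
$$\tilde\sigma\tilde h\bigl(\tilde\pi^{-1}(x)\bigr)\subset\bigl(\tilde Z'^{\,0}\cap\{\tilde t'=\tilde t(x)\}\bigr)\cup\bigl(\tilde Z'^{\,1}\cap\{g=f(x)\}\bigr).$$
The left side is connected and the right side is finite. Thus $\tilde\sigma\tilde h$ is constant on the fibres of $\tilde\pi$. Symmetrically, $\tilde\pi\tilde h^{-1}$ is constant on the fibres of $\tilde\sigma$.

Proper surjections of manifolds are quotient maps. So $\tilde h$ induces a semialgebraic homeomorphism $\tilde\phi:(M,X)\to(M',Y)$ with $f=g\tilde\phi$. This proves A(c).

In Theorem B, the maps $\tilde\phi\tilde\pi$ and $\tilde\phi^{-1}\tilde\sigma$ are Nash. By (M2), $\tilde\phi$ and $\tilde\phi^{-1}$ are blow-Nash. The Jacobians of $\pi$ and $\sigma$ are monomials times units, so $|\det d\phi|$ is bounded away from $0$ and $\infty$ exactly when their ideals agree. Lemma 6(iii) and (2) preserve this equality.

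### Right-left equivalence

Run the preparation with $F=\alpha f\pi=g\sigma$. Choose Nash diffeomorphisms $\tilde\alpha\to\alpha$ of $\mathbb R$ that agree with $\alpha$ on $\alpha^{-1}\Lambda$. To obtain them, approximate $\alpha'$ on a large interval by $\pm(c+q^2)$, with $c>0$ fixed and $q$ a polynomial. Then integrate and add a small interpolating rational function with small derivative.

In item 2, keep $(\rho_0(f\pi))$, where $\rho_0$ has simple roots $\alpha^{-1}\Lambda$. Then $\rho(\tilde\alpha f\tilde\pi)$ is $\rho(F)$ times a unit tending to 1. The rest of the proof applies with $\tilde\alpha f$ in place of $f$. ∎

## 7. Proof of Theorem C

Call a smooth sequence *adapted* to $\phi$ if the pull-back of $\phi$ to every centre is analytic.

An adapted sequence stays adapted when we blow up a smooth centre inside its exceptional set. Indeed, each connected component of the new centre maps analytically into one earlier centre.

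**Lemma 9.** *Near a compact set, every blow-analytic map on an analytic manifold $U$ becomes analytic after an adapted smooth sequence.*

*Proof.* We use induction on $\dim U$. In dimension at most one there is nothing to prove.

Let $N_m\to\dots\to N_0=U$ make $\phi$ analytic, with connected centres $C_j$. Let $Z_j\subset U$ be the union of the images of $C_0,\dots,C_{j-1}$. We construct adapted sequences $P_j\to U$ which factor through $N_j$ and whose centres have total image exactly $Z_j$. Start with $P_0=U$.

If $C_j$ lies over $Z_j$, principalize the pull-back of $\mathcal I(C_j)$ to $P_j$. The centres lie in the exceptional set, so this gives $P_{j+1}$.

Otherwise, that ideal defines a submanifold outside the exceptional set of $P_j$. By (E), blow-ups inside the exceptional set make its closure $C$ a submanifold. The pull-back of $\phi$ to $C$ is blow-analytic by Lemma 1. By induction, an adapted sequence over $C$ makes it analytic.

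Blow up the same centres in the ambient manifold, and then blow up the strict transform of $C$. All these blow-ups are adapted, and the total image of the centres is now $Z_{j+1}$. Finally principalize the pull-back of $\mathcal I(C_j)$, whose zero set now lies in the exceptional set. This gives $P_{j+1}$.

The sequence $P_m\to U$ has the required properties. ∎

*Proof of Theorem C.* Take an adapted sequence $\pi:N\to U$ with $\Psi=\phi\pi$ analytic. After further blow-ups inside its exceptional set, all base ideals are monomial in an snc divisor $D$. If $X=\{x_0\}=\phi^{-1}(0)$, also principalize $\pi^*\mathfrak m_{x_0}$ and $(\Psi)$. These last centres lie over $x_0$, so the sequence remains adapted.

Give $(N,D)$ the Nash structure of Lemma 2, and let $(\iota,G_j)$ be the natural presentation. By adaptedness, the pull-back of $\phi$ to $C_{j-1}$ extends to an analytic map $\psi_j$ on $U\times\mathbb P^{k_1}\times\dots\times\mathbb P^{k_{j-1}}$. Thus
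$$\Psi=\psi_j\iota\quad\text{on }B_j:=\{G_j\iota=0\}.\tag{3}$$
Use Lemmas 4–6 to approximate $\iota,G_j,\psi_j,\Psi$. Keep the base ideals, the conditions (3), and the equation $\Phi(\pi,\Psi)=0$. In the pointed case also keep the two additional ideals.

Suppose $a\ne b$ and $\tilde\pi(a)=\tilde\pi(b)$. Let $j$ be the first index with $\tilde p_j(a)\ne\tilde p_j(b)$. The vector $\tilde G_j\tilde\iota(a)=\tilde G_j\tilde\iota(b)$ lies on two different lines, so it is zero. Hence $a,b\in B_j$, and
$$\tilde\Psi(a)=\tilde\psi_j\tilde\iota(a)=\tilde\psi_j\tilde\iota(b)=\tilde\Psi(b).$$

Therefore $\tilde\Psi=\tilde\phi\tilde\pi$ for a continuous map $\tilde\phi$ on a fixed neighbourhood of $X$. This map solves the equation, and it is blow-Nash by (M2). Convergence is uniform, because
$$|\tilde\phi\tilde\pi-\phi\tilde\pi|\le|\tilde\Psi-\Psi|+|\phi\pi-\phi\tilde\pi|\longrightarrow0 .$$
In the pointed case $\tilde\Psi^{-1}(0)=\tilde\pi^{-1}(x_0)$, so $\tilde\phi$ vanishes exactly at $x_0$. ∎

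## References

[BM] E. Bierstone, P. Milman, *Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant*, Invent. Math. 128 (1997).

[BCR] J. Bochnak, M. Coste, M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[Ca] J.-B. Campesato, *On a motivic invariant of the arc-analytic equivalence*, Ann. Inst. Fourier 67 (2017); arXiv:1512.07145.

[CRS] M. Coste, J. Ruiz, M. Shiota, *Approximation in compact Nash manifolds*, Amer. J. Math. 117 (1995).

[FQS] G. Fichou, R. Quarez, M. Shiota, *Artin approximation compatible with a change of variables*, arXiv:1511.01262.

[FS] G. Fichou, M. Shiota, *On almost Blow-analytic equivalence*, Proc. London Math. Soc. 103 (2011); arXiv:0812.2335.

[Fr] J. Frisch, *Points de platitude d'un morphisme d'espaces analytiques complexes*, Invent. Math. 4 (1967).

[H] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero*, Ann. of Math. 79 (1964).

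[KP] S. Koike, A. Parusiński, *Blow-analytic equivalence of two variable real analytic function germs*, J. Algebraic Geom. 19 (2010); arXiv:0710.1046.

[Ma] H. Matsumura, *Commutative Algebra*, 2nd ed., Benjamin/Cummings, 1980.

[Po] D. Popescu, *General Néron desingularization and approximation*, Nagoya Math. J. 104 (1986).

[W] J. Włodarczyk, *Resolution of singularities of analytic spaces*, Proceedings of the Gökova Geometry-Topology Conference 2008.
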